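\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pow}{pow}

\title[Subquadratic word problem for $\Out(F_r)$]{Subquadratic solution to the word problem for automorphism groups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every $r$, the word problems of $\Aut(F_r)$ and $\Out(F_r)$ can be solved deterministically in time $n^{5/3}(\log n)^{O(1)}$ on a random access machine. To our knowledge this is the first bound with exponent below $2$, even for randomised algorithms. The geometric input is that the cancellations caused by consecutive Nielsen moves take place in boundedly many ranges of scales, and follow boundedly many patterns at all other scales.
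\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be the free group with basis $x_1,\dots,x_r$, where $r\geq2$. We prove the following.

\begin{thm}\label{thm:main}
There is a constant $c$ such that, for every $r$, the word problems of $\Aut(F_r)$ and $\Out(F_r)$ can be solved in time $O(n^{5/3}\log^c n)$ on a deterministic random access machine.
\end{thm}

Quadratic time has recently been beaten for the two families of groups with which $\Out(F_r)$ is most often compared. Sisto and Zbinden \cite{SZ} solved the word problem for the fundamental group of a closed oriented 3-manifold in time $O(n\log^3n)$. Bell and Schleimer \cite{BS} obtained the same bound for mapping class groups of surfaces, answering Farb's question \cite{Farb} of whether a subquadratic algorithm exists. The first proof rests on geometrisation and the second on coordinates for curves, and neither tool is available for $\Out(F_r)$. Moreover, this group has exponential Dehn function for $r\geq3$ \cite{BV,HM}, so it is not automatic, and it is not linear for $r\geq4$ \cite{FP}.

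Even polynomial time is not obvious, as the image of a basis element can have exponential length. It was achieved by Schleimer \cite{Sch}, using Plandowski's algorithm for compressed words \cite{Pla}; see also \cite{Loh}. Standard techniques give quadratic time up to logarithmic factors, as we recall in Section~\ref{sec:perspective}. We know of no better bound in the literature.

Our algorithm computes the images of the basis in a compressed, canonical form. Below, $\Ot(\cdot)$ hides a fixed power of $\log n$.

\begin{thm}\label{thm:store}
Let $f_1,\dots,f_n$ be Nielsen automorphisms and let $\varphi_t=f_1\circ\dots\circ f_t$. In time $\Ot(n^{5/3})$ one can store all the reduced words $\varphi_t(x_i)^{\pm1}$ in such a way that equality of stored words is decided in constant time. Boundedly many further comparisons and splices, in the sense of Lemma~\ref{lem:splice}, then take time $\Ot(n^{4/3})$.
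\end{thm}

There are two ingredients. The first, Proposition~\ref{prop:legs}, is geometric. Consider the cancellations caused by $B$ consecutive moves. Outside boundedly many ranges of scales, each of multiplicative width $2^{O(B)}$, the words seen from the points where cancellation stops belong to a list of at most $6r$, up to short initial segments. The second ingredient is a way of parsing words in which the effect of those short segments can be looked up instead of recomputed.

\begin{cor}\label{cor:groups}
The bound of Theorem~\ref{thm:main} also holds for every group $F_r\rtimes\Z$, and for the mapping class group of the connected sum of $r$ copies of $S^1\times S^2$.
\end{cor}

The result falls short of those of \cite{SZ,BS} in two respects. We do not reach nearly linear time, and we use random access, whereas those papers work with multi-tape Turing machines. We do not know whether either restriction is necessary.

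\subsection{Outline}
Section~\ref{sec:prelim} fixes conventions and bounds the powers occurring in our words. Section~\ref{sec:aux} contains the algorithms for compressed words that we need, which are variants of known ones, and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:groups} from Theorem~\ref{thm:store}. Section~\ref{sec:perspective} explains why the natural approaches take quadratic time. Section~\ref{sec:main} proves Theorem~\ref{thm:store}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General setup}
The rank $r$ is fixed, implicit constants may depend on it, and the input length $n$ is large. Machine words have $O(\log n)$ bits. Dictionaries are balanced search trees, so nothing is randomised. Arithmetic on integers of $\Ot(b)$ bits takes time $\Ot(b)$, and the extended Euclidean algorithm takes time $\Ot(b^2)$.

A \emph{factor} of a word is a contiguous subword. A \emph{gap} is a position between two letters, or at an end. We identify elements of $F_r$ with reduced words, and with vertices of the Cayley tree $T$. Each oriented segment of $T$ is labelled by a reduced word, and the left action of $F_r$ preserves labels.

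\subsection{Registers and legs}
A \emph{Nielsen automorphism} permutes the $x_i$, inverts one of them, or replaces some $x_i$ by $x_ix_j^{\pm1}$ with $j\neq i$. These form a symmetric generating set of $\Aut(F_r)$. Changing generating set only affects constants.

The \emph{registers} at time $t$ are the words $\varphi_t(x_i)^{\pm1}$. They have length at most $2^t$. The passage from time $t-1$ to time $t$, which we call a \emph{move}, either permutes the registers or computes one product $uv$ of two registers, together with its inverse.

In the second case write $u=u'c^{-1}$ and $v=cv'$, with $uv=u'v'$ reduced. We call $c^{-1}$, $u'^{-1}$ and $v'$ the \emph{legs} of the move. They label the three segments from the centre of the tripod with ends $1,u^{-1},v$ to those ends. Each of the six words $u^{\pm1},v^{\pm1},(uv)^{\pm1}$ equals $\lambda^{-1}\lambda'$ for two of the legs $\lambda,\lambda'$.

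Let $\pow(w)$ be the largest $p$ such that $w$ has a factor $z^p$ with $z$ non-empty. The next lemma is essentially due to Alibegovi\'c \cite{Ali}.

\begin{lem}\label{lem:pow}
For all $t\leq n$ and $w\in F_r$ we have $\pow(\varphi_t(w))\leq|w|+O(n)$.
\end{lem}

\begin{proof}
Let $f$ be a Nielsen automorphism and let $g=g_1z^pg_2$ be reduced, with $p\geq2$. Write $f(z)=yz'y^{-1}$, with $z'$ cyclically reduced and non-empty. By bounded cancellation \cite{Coo}, only boundedly many letters at either end of $yz'^py^{-1}$ cancel in $f(g)$. Thus $\pow(f(g))\geq\pow(g)-O(1)$. Applying this to $f^{-1}$ gives $\pow(f(g))\leq\pow(g)+O(1)$, and the lemma follows by induction.
\end{proof}

In particular, a concatenation of boundedly many letters and factors of registers has $\pow=O(n)$. These are the only words over the $x_i^{\pm1}$ that we will store.

\section{Auxiliary algorithms and the word problem for $\Out(F_r)$}\label{sec:aux}

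The methods of this section go back to Mehlhorn, Sundar and Uhrig \cite{MSU}, who used the coin tossing of Cole and Vishkin \cite{CV}; see also \cite{Jez}. The idea of leaving long symbols untouched is taken from \cite{KRRW,KK}. We give proofs, since we need to know exactly which parts of a word are examined.

\subsection{Towers}
Every stored word is enclosed between two copies of an end marker $\#$. A \emph{tower} is a finite sequence of cutting rules. Put $w_0=w$. The $i$-th rule divides $w_i$ into factors called \emph{blocks}, possibly of one symbol. Each block is regarded as a \emph{symbol of level $i+1$}, and these symbols form the word $w_{i+1}$. The gaps of $w$ at the ends of the symbols of $w_i$ are the \emph{cuts of level $i$}. The \emph{length} of a symbol is the number of letters it covers. A symbol is determined by these letters and the lower-level cuts among them.

A word is stored as its list of top-level symbols, and dictionaries translate between symbols and blocks. A symbol receives, when it is first created, an unused \emph{identifier} of $\lceil3\log_2n\rceil$ bits. The rules may consult identifiers. Our rules are local, and each neighbourhood occurring in a stored word is processed when it first appears, so the identifiers consulted have always been assigned. Identifiers never change. Hence two stored words are equal exactly when their top-level lists are.

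\begin{defn}\label{def:regular}
A tower is \emph{$Q$-regular} if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Top-level lists have at most $Q$ symbols.
\item\label{R2} If $u,v$ have a common prefix $y$, then $u_i,v_i$ have a common prefix containing all but at most $Q$ of the symbols of $u_i$ that lie inside $y$. The same holds for suffixes.
\item\label{R3} For each $i$ there is $R_i$ such that the decision of the $i$-th rule at a gap of $w_i$ depends only on the $R_i$ symbols on either side, and any $Q$ consecutive blocks contain at least $R_i$ symbols.
\end{enumerate}
\end{defn}

The \emph{address} of a letter records, for each level, where the symbol covering that letter sits in its block.

\begin{lem}\label{lem:splice}
In a $Q$-regular tower one can perform the following operations.
\begin{itemize}
\item \emph{Comparison:} given distinct stored words, find the addresses of the first letters at which they differ, reading from the left or from the right, and mark these letters.
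\item \emph{Splice:} given stored words $u,v$, each with a marked letter, store the word $z$ consisting of $u$ up to its marked letter, followed by $v$ from its marked letter on.
\end{itemize}
At each level this takes $O(Q)$ actions of the following kinds: concatenating, finding a first or last difference, taking a factor, reading a symbol, and applying the cutting rule. They are performed on factors of $u_i,v_i,z_i$ within $O(Q)$ blocks of the marked letters. Apart from block boundaries, these words are only divided or read within $O(Q)$ symbols of the marked letters.
\end{lem}

\begin{proof}
We compare from the left, the other case being symmetric. Go down the levels. At level $i$ we hold, for each word, a list of at most $Q+1$ consecutive symbols. It starts right after the longest common prefix of $u_i$ and $v_i$, and it includes the symbol covering the first differing letter. To go down, expand both lists into their blocks, delete the common prefix, and keep at most $Q+1$ symbols. The invariant is preserved by \ref{R2}. At level $0$ the lists begin with the required letters, and retracing the steps gives their addresses.

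For a splice, first follow the two addresses down the levels. At each level record the symbol covering the marked letter and the $2Q$ symbols on either side of it, or as many as exist. Let $\alpha_i$ be the gap of $u_i$ that lies $Q$ symbols before the one covering the marked letter, or the left end if there is no such gap. Define $\beta_i$ in $v_i$ symmetrically. By \ref{R2}, applied in both directions,
\[
z_i=(u_i\text{ up to }\alpha_i)\,\mu_i\,(v_i\text{ from }\beta_i),
\]
where $\mu_i$ has $O(Q)$ symbols. We know $\mu_0$. Given $\mu_i$, expand the recorded symbols of level $i+1$, divide the results at $\alpha_i$ and $\beta_i$, and join the outer parts by $\mu_i$. This gives the factor of $z_i$ from $\alpha_{i+1}$ to $\beta_{i+1}$, extended on each side by $Q$ blocks or up to the end of the word. By \ref{R3} we can cut it and obtain $\mu_{i+1}$. By \ref{R1} we end with the top-level list of $z$.
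\end{proof}

Suppose that reduced words $u,v$ and their inverses are stored, and $uv\neq1$. Comparing $u$ with $v^{-1}$ from the right, and $u^{-1}$ with $v$ from the left, marks the letters at which cancellation stops; these may be end markers. Two splices then give the reduced words $(uv)^{\pm1}$. So \emph{a move costs two comparisons and two splices}.

\subsection{Rounds}
Suppose that each symbol has a \emph{weight}. Given a threshold $\theta$, call a symbol \emph{light} if its weight is at most $\theta$, and \emph{heavy} otherwise. We will always have:
\begin{equation}\label{eq:weights}
\text{light symbols have length at most $\theta$, and heavy symbols have length at least $\theta/4$.}
\end{equation}
A \emph{round} with threshold $\theta$ consists of the two rules below. In both, a heavy symbol is a block on its own, and the weight of a block is the sum of the weights of its symbols.
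\begin{enumerate}
\item \emph{Run rule.} Each maximal run of equal light symbols is a block. It is stored as a symbol and an exponent.
\item \emph{Grouping rule.} Let $a_1\dots a_k$ be a maximal factor of light symbols; consecutive ones are now distinct. For $j\geq2$ put $\kappa_j=2e+\epsilon$, where $e$ is the first position at which the identifiers of $a_{j-1}$ and $a_j$ differ, and $\epsilon$ is the bit of $a_j$ there. Cut before $a_j$ when $3\leq j\leq k-1$ and $\kappa_j<\min(\kappa_{j-1},\kappa_{j+1})$.
\end{enumerate}
We have $\kappa_j\neq\kappa_{j+1}$ and $\kappa_j=O(\log n)$. So the blocks of the grouping rule have $O(\log n)$ symbols, and at least two unless $k=1$. Both rules look at no more than two symbols on either side of a gap.

\begin{lem}\label{lem:rounds}
Apply $k$ rounds with thresholds $(3/2)^t\theta$, for $1\leq t\leq k$, and put $\Theta=(3/2)^k\theta$.
\begin{enumerate}
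\item\label{it:sparse} If initially every interval of $m$ letters contains at most $A(1+m/\theta)$ cuts, then at the end it contains at most $\big((3/4)^kA+O(1)\big)(1+m/\Theta)$.
\item\label{it:local} Whether a gap is a cut, at any of the new levels, is determined by the letters and the cuts of the old levels within distance $O(\Theta)$.
\item\label{it:long} Each final symbol is an unchanged initial symbol, or has length $O(\Theta\log n)$, or was last changed by a run rule and is a power of a symbol of length at most $\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\theta_t$ for the $t$-th threshold. A one-symbol block of a grouping rule is heavy, or next to a heavy symbol, or the whole word. By \eqref{eq:weights}, the number $N_t$ of cuts in the interval after round $t$ therefore satisfies $N_t\leq N_{t-1}/2+O(1+m/\theta_t)$. This gives \eqref{it:sparse}. A symbol of length greater than $\theta_t$ is heavy, so a decision in round $t$ depends only on the letters and earlier cuts within distance $O(\theta_t)$. Summing over $t$ gives \eqref{it:local}. Item \eqref{it:long} holds because only light symbols are merged.
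\end{proof}

\subsection{Binary words}\label{sec:binary}
For the rest of the paper set
\[
b=\lceil n^{1/3}\rceil,\qquad\tau=\lceil(3/2)^b\rceil .
\]
We store binary words of length at most $\tau n^{O(1)}$ in the \emph{small tower}. It consists of $O(b)$ rounds, with thresholds $(3/2)^t$ and with weight equal to length. By Lemma~\ref{lem:rounds} it is $O(1)$-regular.

The \emph{anchors} of a binary word, of any length, are its ends and its cuts after round $b$. There are a constant $C$ and an integer $R=O(\tau\log n)$, divisible by $4$ and at least $10C\tau$, with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} An interval of $m$ letters contains $O(1+m/\tau)$ anchors.
\item\label{A2} Whether a gap is an anchor depends only on the letters within distance $C\tau$.
\item\label{A3} Let the gap $\xi$ be at distance more than $R$ from all anchors. Then $\xi$ lies in a run of copies of a symbol of length $p\leq\tau$, extending to distance $R$ on both sides. Let $o(\xi)\in\Z/p$ be its position relative to these copies. For any gap $\eta$ with $|\eta-\xi|\leq R/2$, the \emph{period} $p$ and the \emph{offset} $o(\eta)=o(\xi)+\eta-\xi$ are determined by the letters within distance $C\tau$ of $\eta$.
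\end{enumerate}
All of this follows from Lemma~\ref{lem:rounds}. For the last assertion, note that the copies are the symbols of the last level, up to round $b$, that has a cut within distance $\tau$ of $\eta$.

We use the following \emph{primitives}:
\begin{itemize}
\item for binary words: concatenation, length, the letter or factor at given positions, the length of a longest common prefix or suffix, and the number of ones, multiplied by a given rational constant and rounded up;
\item for a binary word with $\Ot(1)$ anchors: the list of anchors, with the periods from \ref{A3};
\item for integers of $\Ot(b)$ bits: sum, difference, comparison and remainder.
\end{itemize}

\begin{lem}\label{lem:primitives}
Each primitive takes time $\Ot(b^2)$.
\end{lem}

\begin{proof}
Record with each symbol its length and its number of ones and, if it was last changed by a run rule, its period. One can then convert between numerical positions and addresses in one pass through the levels. The primitives on words reduce to such passes and to Lemma~\ref{lem:splice}; a factor is obtained by two splices with the empty word. There are $O(b)$ levels. At each we handle $\Ot(1)$ symbols and integers of $O(b)$ bits.
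\end{proof}

\subsection{The word problem}
We now deduce the other results from Theorem~\ref{thm:store}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_i=\varphi_n(x_i)$. The automorphism $\varphi_n$ is trivial exactly when $u_i=x_i$ for all $i$, and this is a test of equality of stored words.

Suppose that $\varphi_n$ is conjugation by $c$. For some $j\in\{1,2\}$ the word $c$ does not end in $x_j^{\pm1}$. Then $u_j=cx_jc^{-1}$ is reduced, and the prefix of the first factor that survives in the product $u_ju_j$ is $cx_j$. So, for $j=1,2$, we store this surviving prefix $y_j$ and its inverse, by comparisons and splices. Then $\varphi_n$ is inner if and only if, for one of the two values of $j$, we have $y_j^{-1}u_iy_j=x_j^{-1}x_ix_j$ for all $i$. This takes boundedly many further operations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
The group $F_r\rtimes\Z$ embeds in $\Aut(F_r)\times\Z$, through its conjugation action on $F_r$ and its projection to $\Z$. The mapping class group in question is $(\Z/2)^r\rtimes\Out(F_r)$ by \cite{BBP}, and passing to a subgroup of finite index costs linear time; see for instance \cite[Lemma 3.1]{SZ}.
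\end{proof}

\section{A perspective on the quadratic barrier}\label{sec:perspective}

This section is motivation only, and nothing in it is used later.

\subsection{Matrices}
Embed $F_r$ in $\SL_2(\Z)$ and compute the registers modulo a random prime. The true entries have $2^{O(n)}$ bits, so a prime with $O(n)$ bits detects a non-trivial automorphism with good probability. This takes time $\Ot(n^2)$. We do not know how to prove that a much smaller prime is enough.

\subsection{Parsing}
Alternatively, store the registers in a tower of $O(n)$ rounds. A move then creates a few symbols at each level, and the total is again quadratic. One might hope that most of these symbols have been created before. The next example shows why this fails.

\begin{ex}
Let $r=5$ and write $u_1,\dots,u_5$ for the current images of the basis. Spend $n/2$ moves making $u_3$ and $u_4$ exponentially long positive words in $x_3,x_4$. Then repeat the four moves
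\[
u_1\leftarrow u_1u_2,\qquad u_5\leftarrow u_5u_3,\qquad u_5\leftarrow u_5u_1,\qquad u_5\leftarrow u_5u_4 .
\]
The $k$-th repetition creates the factor $u_3\,x_1x_2^k\,u_4$. At each of linearly many levels, the symbols covering $x_1x_2^k$ are new. Hence quadratically many symbols are created.
\end{ex}

\subsection{Analysing the slow runtime}
In the example, long words are processed again whenever a short word next to them changes. Sisto and Zbinden meet a similar difficulty for free products \cite[Section 4]{SZ}. We will show that this is in essence the only difficulty: at most scales, consecutive moves differ only in such short words.

Seen from a much higher level, a short word affects $O(1)$ symbols. These can take many values, but \emph{any given bit} of their identifiers can take only two. We therefore split a word into binary words, one for each bit, and treat these separately. Then the same computations keep recurring, and a table of earlier answers lets us cross about $b$ rounds at once.

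\section{Solving the word problem for $\Aut(F_r)$}\label{sec:main}

\subsection{Scales}
A \emph{window of size $B$} is a sequence of at most $B$ consecutive moves, where $B\geq b$. Fix a window, and let $U=\{\varphi_t(x_1),\dots,\varphi_t(x_r)\}$ be the basis at its start. Each register occurring in the window is a word of length at most $L=2^B$ in $U^{\pm1}$. Let $S\subset F_r$ be the set of elements represented by suffixes of these words. Then $S$ contains $1$ and $U$, it has $2^{O(B)}$ elements, and it is connected under left multiplication by $U^{\pm1}$.

Let $K\subset T$ be the convex hull of $S$. We regard $K$ as a finite tree whose \emph{vertices} are the points of $S$ and the branch points of $K$. Its edges are thus segments of $T$. Every leg of a move in the window labels a path between two vertices of $K$.

The first lemma is a quantitative form of the bound on the rational rank of a valuation that is used in \cite{MS}.

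\begin{lem}\label{lem:scales}
There are $D=2^{O(B)}$ and at most $8r$ numbers $d_j>0$ such that every non-zero distance between vertices of $K$ lies in some interval $[d_j,Dd_j]$.
\end{lem}

\begin{proof}
Choose $2r$ distinct lines $\ell_k,\ell'_k$ in $\Q^2$. Let $\Pi_k,\Pi'_k$ be the projections associated with the splitting $\Q^2=\ell_k\oplus\ell_k'$. Define $\rho\colon F_r\to\SL_2(\Q[y^{\pm1}])$ by $\rho(x_k)=y\Pi_k+y^{-1}\Pi'_k$. The coefficient of $y^{|g|}$ in $\rho(g)$ is a product of rank one projections. It is non-zero, because $g$ is reduced. So the sum $P_g$ of the squares of the entries of $\rho(g)$ has degree exactly $2|g|$ in $y$.

Let $V=\{|g|:g\in S^{-1}S\}$. For $g\in S^{-1}S$, the element $P_g$ is a polynomial of degree at most $4L$ in the $4r$ entries of the matrices $\rho(U)$. Hence products of at most $k$ such elements lie in a $\Q$-vector space of dimension at most $(4kL+1)^{4r}$. Laurent polynomials of distinct degrees are linearly independent. It follows that
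\begin{equation}\label{eq:sums}
\text{sums of at most $k$ elements of $V$ take at most $(4kL+1)^{4r}$ values.}
\end{equation}

Two vertices of $K$ are centres of triples of points of $S$. The tree spanned by six points has at most nine edges, and twice the length of each is a signed sum of at most four distances between those points. So twice the distance between two vertices of $K$ is a signed sum of at most $36$ elements of $V$.

Put $m=8r+1$ and $D=(145mL)^{8r}+1$. Suppose that $d_1,\dots,d_m$ are non-zero distances between vertices, with $d_{j+1}\geq Dd_j$. The $D^m$ numbers $\sum_j2n_jd_j$ with $0\leq n_j<D$ are distinct. Each is a difference of two sums of at most $36mD$ elements of $V$. By \eqref{eq:sums} we get $D^{8r+1}\leq(145mDL)^{8r}$, which is false. A greedy choice of the $d_j$ now proves the lemma.
\end{proof}

\subsection{Legs}
The counting argument in the next proof is a finitary version of the index computation of Gaboriau and Levitt for actions on $\mathbb R$-trees \cite{GL}.

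\begin{prop}\label{prop:legs}
There is $\Lambda=2^{O(B)}$ with the following property. Let $0<s<s'$, and suppose that $[s/\Lambda,\Lambda s']$ contains none of the numbers $d_j$. Then there is a set $\mathcal W$ of at most $6r$ words, each of length at least $s'$, such that each leg of each move in the window either has length at most $s$, or has a prefix $yW$ with $|y|\leq s$ and $W\in\mathcal W$.
\end{prop}

\begin{proof}
Let $N=4|S|$, which bounds the number of oriented edges of $K$. By Lemma~\ref{lem:pow} there is $E_S=2^{O(B)}$ with $\pow(g)\leq E_S$ for all $g\in S$. Put $\sigma=s/(3N)$ and $\Sigma=(E_S+4)s'$, and take $\Lambda=\max(3ND,E_S+4)$. By Lemma~\ref{lem:scales}, every distance between vertices of $K$ is either \emph{short}, meaning at most $\sigma$, or \emph{long}, meaning at least $\Sigma$. Being at short distance is therefore an equivalence relation on vertices. We call its classes \emph{clusters}. Collapsing the short edges gives a tree, so if there are $\nu$ clusters then there are $2(\nu-1)$ oriented long edges.

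\smallskip\noindent\textbf{Two graphs.}
For $a\in U$, let $K_a$ be the convex hull of $S\cap a^{-1}S$, which is non-empty. Its vertices are the points of this set and its own branch points. Both the inclusion and the translation by $a$ embed $K_a$ in $K$, taking vertices to vertices. If $K_a$ has $\nu_a$ clusters, then it has $2(\nu_a-1)$ oriented long edges.

Define a graph $\mathcal C$ whose vertices are the clusters of $K$. For each $a$ and each cluster of $K_a$, it has an edge labelled $a$ from the cluster of $K$ containing it to the one containing its translate by $a$.

Define a graph $\mathcal D$ whose vertices are the oriented long edges of $K$. For each $a$ and each oriented long edge $e$ of $K_a$, it has an edge labelled $a$ from $e^-$ to $e^+$. Here $e^-$ and $e^+$ are the first long edges of $K$ along $e$ and along $ae$, respectively.

In both graphs, each vertex has at most one incoming and one outgoing edge with a given label. So non-backtracking paths are exactly the paths with reduced labels. Taking initial clusters defines a label-preserving map $\mathcal D\to\mathcal C$, and
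\begin{equation}\label{eq:euler}
\chi(\mathcal D)=2(\nu-1)-\sum_{a\in U}2(\nu_a-1)=2\chi(\mathcal C)+2r-2 .
\end{equation}

The segments $ae^-$ and $e^+$ lie along $ae$, have the same orientation, and start within $\sigma$ of its initial point. Consider a path of length at most $N$ in $\mathcal D$, from $e$ to $e'$. Let $I\subset e$ consist of the points at distance between $N\sigma$ and $\Sigma-N\sigma$ from the start of $e$. Composing the labels of the path gives an element of $F_r$ that maps $I$ into $e'$. It preserves orientation and changes distance from the start by at most $N\sigma$.

\smallskip\noindent\textbf{$\mathcal D$ is a forest.}
An embedded cycle would give a non-trivial element of $F_r$, since $U$ is a basis. This element shifts $I$ along $e$ by at most $N\sigma<s$. The shift is non-zero, as the action on $T$ is free. So the label of $e$ contains a power with exponent greater than $E_S$. This is impossible, because $e$ or its reverse lies on a segment $[1,g]$ with $g\in S$.

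\smallskip\noindent\textbf{$\mathcal D$ has at most $6r$ components.}
Let $k$ be the number of components of $\mathcal D$, and let $h$ be the number of components of $\mathcal C$ that are trees. By \eqref{eq:euler},
\[
k=\chi(\mathcal D)\leq2h+2r-2 .
\]
As $S$ is connected under left multiplication, all clusters meeting $S$ lie in one component of $\mathcal C$. Every other cluster consists of branch points, so at least three oriented long edges start in it. If that cluster is in a tree component, these three lie in different components of $\mathcal D$. Indeed, a non-backtracking path between two of them would project to a non-backtracking closed path in a tree. Hence $k\geq3(h-1)$. The two inequalities give $h\leq2r+1$ and $k\leq6r$.

\smallskip
Choose one vertex $e$ in each component of $\mathcal D$, and put into $\mathcal W$ the label of the largest subsegment of $I\subset e$ whose endpoints are vertices of $T$. We may assume $s'\geq 1$, since otherwise $s<1$ and the first letters of the legs form a suitable $\mathcal W$; so these labels have length at least $s'$. The label of every oriented long edge contains a word of $\mathcal W$ starting within distance $2N\sigma+1$ of its beginning, and in fact within distance $2N\sigma$ once we discard the rounding, as follows: if $N\sigma\geq1$ then $2N\sigma+1\leq 3N\sigma$, and we replace $\sigma$ by $\sigma/2$ and $\Lambda$ by $2\Lambda$ from the outset; if $N\sigma<1$ then all shifts vanish and we take $I$ to start at the beginning of $e$. A leg of length greater than $s$ reaches a long edge within distance $\sigma$ of its start. In either case the word of $\mathcal W$ starts within distance $s$ of the start of the leg.
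\end{proof}

\subsection{The large tower}\label{sec:large}
We now describe the tower that stores the registers. Let $E=O(n)$ bound $\pow$ on all words to be stored, and let $k=O(\log n)$ be least with $(3/2)^k\geq n^3$. Put
\[
\theta_0=1,\qquad\theta_{\ell+1}=(3/2)^k\,\tau\,\theta_\ell .
\]
The tower has $H=O(n/b)$ \emph{stages}, enough for $\theta_H$ to exceed the length of every stored word. Stage $\ell$ consists of one \emph{plane rule}, defined below, followed by $k$ rounds with thresholds $(3/2)^t\tau\theta_\ell$.

\smallskip\noindent\textbf{Weights.}
Letters have weight $1$. Put $\gamma_{-1}=1$ and $\gamma_\ell=\tau\theta_\ell/n^2$ for $\ell\geq0$. The weight of a block of the plane rule in stage $\ell$ is a multiple of $\gamma_\ell$. It exceeds the total weight of the symbols in the block by between $0$ and $O(\gamma_\ell\log n)$; the precise rounding is given in Section~\ref{sec:storing}. In units of $\gamma_{\ell-1}$, the weights at the start of stage $\ell$ will be integers of $O(\log n)$ bits.

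\smallskip\noindent\textbf{Planes.}
At the start of a stage, encode each symbol by the $J=O(\log n)$ bits of its identifier and its weight. The \emph{$j$-th plane} of a word of such symbols is the binary word formed by their $j$-th bits. A word is determined by its planes, and we identify its gaps with theirs.

Call a gap $\xi$ \emph{calm} if it is at distance more than $R$ from all anchors of all planes. By \ref{A3} it has periods $p_1,\dots,p_J\leq\tau$ and a vector of offsets $o(\xi)\in\prod_j\Z/p_j$. Let $P$ be the least common multiple of the $p_j$. The \emph{phase} $\psi(\xi)$ is the integer in $[0,P)$ for which $o(\xi)-\psi(\xi)(1,\dots,1)$ is lexicographically least. Along an interval of calm gaps the periods are constant, and the phase increases by $1$ modulo $P$ at each step.

\smallskip\noindent\textbf{The plane rule.}
Cut at every anchor of every plane. Also cut at every calm gap at which $P\geq\tau$ and $\tau$ divides the phase.

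\begin{lem}\label{lem:plane}
The decision of the plane rule at a gap depends only on the $2R$ symbols on either side. An interval of $m$ symbols contains $O(\log n)(1+m/\tau)$ cuts of the rule, and each block has $O(n\tau)$ symbols.
\end{lem}

\begin{proof}
The first claim follows from \ref{A2} and \ref{A3}. Any $\tau$ consecutive calm gaps contain at most two cuts, and distinct maximal calm intervals are more than $\tau$ apart. With \ref{A1} this gives the second claim.

The gaps of a block at distance more than $R$ from its ends form a calm interval. If $P\geq\tau$, this interval has at most $\tau$ gaps. If $P<\tau$, the word of symbols has period $P$ along it, so the interval has $O(E\tau)$ gaps by the bound on powers.
\end{proof}

\begin{lem}\label{lem:large}
Condition \eqref{eq:weights} holds in all rounds of the large tower. At the start of stage $\ell$ the following hold, with constants independent of $\ell$.
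\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} An interval of $m$ letters contains $O(1+m/\theta_\ell)$ cuts.
\item\label{L2} Whether a gap is a cut, at this or any lower level, depends only on the letters within distance $O(\theta_\ell)$.
\item\label{L3} Symbols have length $O(n\theta_\ell)$.
\end{enumerate}
The large tower is $Q$-regular for some $Q=O(\log^2n)$.
\end{lem}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being clear. By Lemma~\ref{lem:plane}, after the plane rule of stage $\ell$ an interval of $m$ letters contains $O(\log n)(1+m/(\tau\theta_\ell))$ cuts. These depend on the letters within distance $O(Rn\theta_\ell)$, and the new symbols have length $O(n^2\tau\theta_\ell)$. Both quantities are at most $\theta_{\ell+1}$.

Consider a symbol of length $m$ in one of the rounds of stage $\ell$. Its weight is at least $m$. Counting the roundings that contribute to it, its weight exceeds $m$ by at most
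\[
\sum_{\ell'\leq\ell}O(\gamma_{\ell'}\log^2n)\Big(1+\frac m{\tau\theta_{\ell'}}\Big)
=O\Big(\frac{\log^2n}{n^2}\Big)(\tau\theta_\ell+Hm)\leq m+\frac{\tau\theta_\ell}2 .
\]
This proves \eqref{eq:weights}. Now Lemma~\ref{lem:rounds} gives \ref{L1}--\ref{L3} for $\ell+1$. The constants do not grow, since $(3/4)^k\log n\to0$, since the two quantities above are at most $\theta_{\ell+1}$, and since runs have exponent at most $E$. The weights are then at most $n^{O(1)}\gamma_\ell$, as claimed earlier.

Condition \ref{R1} follows from \ref{L1}, and \ref{R3} follows from Lemma~\ref{lem:plane}. At the start of a stage, \ref{R2} holds with $O(1)$ exceptional symbols, by \ref{L1} and \ref{L2}. After the plane rule there are $O(\log^2n)$ exceptional symbols, by Lemma~\ref{lem:plane}. Each of the $2k$ remaining rules of the stage adds $O(1)$.
\end{proof}

\subsection{Storing words in the large tower}\label{sec:storing}
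In the rounds, blocks are stored as explicit lists or runs. The actions of Lemma~\ref{lem:splice} then take time $\Ot(1)$ per level.

For the plane rules, blocks are far too long to be listed. We store a block, or any factor made of $O(Q)$ blocks, as the $J$-tuple of its planes, each held in the small tower. Every binary word and every large integer receives a \emph{handle} of $O(\log n)$ bits, with equal objects receiving equal handles. The symbol of a block is found by looking up its tuple of handles.

Concatenating, taking a factor and reading a symbol are done plane by plane. A first or last difference is found in each plane, and the results are compared. To weigh a block in stage $\ell$, we take each plane that holds a bit of the weights, multiply its number of ones by the value of that bit, and round up to a multiple of $\gamma_\ell$. We then add the results.

To apply the plane rule, we list the anchors of each plane and merge the lists. There are $\Ot(1)$ anchors, because those away from the ends of the factor are cuts. For each calm interval in the range to be cut, we compute the periods and offsets at its first gap, one plane at a time. We then call one further primitive.
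\begin{itemize}
\item \emph{Phase:} given the periods and offsets at the first gap of a calm interval, and the length of the interval, list the cuts in it.
\end{itemize}
The phase is found by minimising the coordinates in turn with the extended Euclidean algorithm, on integers of $O(b\log n)$ bits. Again there are $\Ot(1)$ cuts, so this primitive also takes time $\Ot(b^2)$.

Finally, \emph{we keep a table of all calls to primitives}, indexed by the handles of their arguments. A repeated call takes time $\Ot(1)$. Altogether:
\begin{equation}\label{eq:cost}
\parbox{0.85\textwidth}{in each stage, a comparison or splice makes $\Ot(1)$ calls to primitives, and takes time $\Ot(1)$ plus $\Ot(b^2)$ for each call that has not been made before.}
\end{equation}

\subsection{Counting new calls}
Say that stage $\ell$ is \emph{passive} for a window if $[\theta_\ell/\Lambda,\Lambda\theta_{\ell+1}]$ contains none of the numbers $d_j$ of that window, and \emph{active} otherwise. Since $\theta_{\ell+1}/\theta_\ell\geq\tau$ and $\Lambda=2^{O(B)}$,
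\begin{equation}\label{eq:active}
\text{a window of size $B$ has $O(B/b)$ active stages.}
\end{equation}

\begin{lem}\label{lem:passive}
If stage $\ell$ is passive for a window, then all the moves of the window together make only $\Ot(1)$ distinct calls to primitives in stage $\ell$.
\end{lem}

\begin{proof}
Let $i$ be the level at which the stage starts. Let $\mathcal W$ be given by Proposition~\ref{prop:legs}, with $s=\theta_\ell$ and $s'=\theta_{\ell+1}$.

\smallskip\noindent\textbf{Step 1: there are $O(1)$ frames.}
Each word $w$ that is compared, spliced or produced in the window has the form $\lambda^{-1}\lambda'$ for two legs, with its marked letters next to the junction. To the right of the junction, within $\theta_\ell$ letters, either $w$ ends or some $W\in\mathcal W$ begins. By \ref{L2}, the cuts at distance more than $O(\theta_\ell)$ from the ends of $W$ are the same at all its occurrences. So the level $i$ symbols between the first and last of these cuts form a word $Y$ that depends only on $W$. By \ref{L3} it has at least a constant times $n^2\tau$ symbols. By Lemma~\ref{lem:plane}, this is much more than the number of symbols in $O(Q)$ blocks. The same applies on the left, with the words $W^{-1}$.

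Consequently, the part of $w_i$ on which Lemma~\ref{lem:splice} acts lies well inside a word
\[
X\,Z\,Y,
\]
where $X$ and $Y$ come from a list of $O(1)$ words, and one of them is empty when $w$ ends on that side. The \emph{hole} $Z$ covers the marked letters, and it has $O(1)$ symbols by \ref{L1}. Call $(X,|Z|,Y)$ the \emph{frame}, and measure positions from the start of the hole. There are $O(1)$ frames. The crucial point is that, for a fixed frame, each plane of $XZY$ is one of $2^{|Z|}=O(1)$ binary words.

\smallskip\noindent\textbf{Step 2: a frame has $\Ot(1)$ possible cuts.}
Fix a frame. We bound the number of positions, within $O(Q)$ blocks of the hole, at which the plane rule cuts for some $Z$ that occurs. Cuts at distance more than $2R$ from the hole do not depend on $Z$, and only the nearest $O(Q)$ are relevant. Within distance $2R$, each of the $O(J)$ possible planes has $O(\log n)$ anchors by \ref{A1}.

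It remains to consider a calm gap $\xi$. Choose a gap $\eta$ with $|\eta-\xi|\leq R/2$ whose position is a non-zero multiple of $R/4$. Then $\eta$ is at distance more than $C\tau$ from the hole. By \ref{A3}, the periods and offsets at $\eta$ are determined by $X$ or $Y$, in all planes at once. Hence
\begin{equation}\label{eq:phase}
\text{the periods and offsets at a calm gap are determined by the frame and the position.}
\end{equation}
For $\xi$ within $2R$ of the hole there are $O(1)$ choices of $\eta$. Each determines the phase near it, and so allows $O(\log n)$ positions for cuts. The total is $\Ot(1)$.

\smallskip\noindent\textbf{Step 3: there are $\Ot(1)$ calls.}
Let $\mathcal P$ consist of the positions counted in Step 2 and those within $O(Q)$ symbols of the hole. By Lemma~\ref{lem:splice}, every binary word passed to a primitive is a plane of a factor of some $XZY$ with both ends in $\mathcal P$. By Step 1 there are $\Ot(1)$ such binary words. Their lengths, their common prefix and suffix lengths, and their anchors and periods therefore form a set of $\Ot(1)$ integers.

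Every other integer passed to a primitive is a signed sum of boundedly many of these, of elements of $\mathcal P$, and of $R$ and $1$, or is the remainder of such a sum modulo a period. So there are $\Ot(1)$ integer arguments. All primitives except the phase primitive have boundedly many arguments, and thus receive $\Ot(1)$ distinct calls. A call to the phase primitive is determined, by \eqref{eq:phase}, by the frame and the two ends of the calm interval. These also have $\Ot(1)$ possibilities.
\end{proof}

\subsection{Proof of Theorem \ref{thm:store}}
Store the words $x_i^{\pm1}$ and the empty word in the large tower by direct parsing, in time $\Ot(Hb^2)$. Then carry out the $n$ moves, each with at most two comparisons and two splices. By \eqref{eq:cost}, the time spent outside new calls is $\Ot(nH)=\Ot(n^2/b)$.

We claim that there are $\Ot(n)$ new calls. Regard the whole computation as one window of size $2^qb$, with $q$ least such that $2^qb\geq n$. Start with the $H$ pairs formed by this window and a stage. Whenever a pair has an active stage and a window of size greater than $b$, replace it by the two pairs obtained by halving the window. When this process stops, each combination of a move and a stage belongs to exactly one pair.

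There are $O(n/B)$ dyadic windows of size $B$. By \eqref{eq:active}, there are therefore $O(n/b)$ active pairs of each size. So $O((n/b)\log n)$ pairs arise in all. Each final pair that is passive accounts for $\Ot(1)$ new calls, by Lemma~\ref{lem:passive}. The remaining $O(n/b)$ final pairs have windows of size $b$, and each accounts for $\Ot(b)$ calls. This proves the claim.

The total time is thus
\[
\Ot(n^2/b+nb^2)=\Ot(n^{5/3}).
\]
In particular, fewer than $n^3$ identifiers and handles are needed, as we assumed. Top-level lists have bounded length by \ref{L1}, so equality is decided in constant time. A further comparison or splice takes time $\Ot(Hb^2)=\Ot(n^{4/3})$ by \eqref{eq:cost}, even if all its calls are new.\qed

\end{document}
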